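\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newcommand{\prf}{{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\vspace{1ex}}

\title{Cayley graphs of R.\,Thompson's group $F$:\\
a short proof that the density exceeds $3.5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The density of a Cayley graph is the supremum of the average vertex degrees of its finite subgraphs. For Thompson's group $F$ with generators $x_0,x_1$, Belk and Brown showed that it is at least $3.5$. Guba proved that it is strictly greater, by deleting sparse fragments from their subgraphs and finding the asymptotic frequency of these fragments.

We give a short proof of Guba's theorem by a different construction, with no deletions and no coefficient asymptotics. The count reduces to one geometric series. It gives the lower bound $239/68>3.5147$, where the best previous bound known to us is $3.50074\ldots$. The same sets prove Guba's second theorem, that the density for $x_0,x_1,x_2$ exceeds $5$.
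\end{abstract}
\vspace{3ex}

The paper is arranged as follows. Section~\ref{prel} fixes notation, and Section~\ref{mark} recalls how forests give vertices of the Cayley graph. Both contain only standard material. In Section~\ref{dens} we review the earlier estimates, state Theorem~\ref{main} and explain the idea of the proof. The new construction is Lemma~\ref{blocks} in Section~\ref{gf}. Theorem~\ref{main} is deduced from it in Section~\ref{pf1}. Section~\ref{pf2} treats the generating sets $\{x_0,\dots,x_m\}$.

\section{Preliminaries}
\label{prel}

\subsection{The group and its positive monoid}

Let $F$ be the group, and $M$ the monoid, with presentation
$$
\langle\,x_0,x_1,x_2,\dots\mid x_jx_i=x_ix_{j+1}\ \ (i<j)\,\rangle .
$$
The relations show that $x_0,x_1$ generate $F$. They also bring each element of $M$ to the form $x_{i_1}\cdots x_{i_s}$ with $i_1\le\dots\le i_s$. The only fact we use without proof is that the natural map $M\to F$ is injective. It is a consequence of the classical normal form theorem for $F$; see~\cite{CFP}.

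\subsection{Cayley graphs}

Let $A$ be a finite generating set of a group $G$. We use the left Cayley graph, which has an edge joining $g$ and $ag$ for all $g\in G$, $a\in A$. Inversion identifies it with the right Cayley graph. A finite nonempty set $Y\subset G$ spans a subgraph of average degree
\begin{equation}\label{delta}
\delta(Y)=2\sum_{a\in A}\frac{|Y\cap aY|}{|Y|}.
\end{equation}
The {\em density} of the Cayley graph is $\sup_Y\delta(Y)$. Its {\em Cheeger isoperimetric constant} $\iota_*(G;A)$ is the infimum of the number of edges leaving $Y$ divided by $|Y|$. These two quantities add up to $2|A|$.

\subsection{Trees, forests and combs}

A (rooted binary) {\em tree} is either the {\em trivial} tree $\bullet$, which has one leaf, or a tree $T'\wedge T''$ formed by placing a caret over an ordered pair of trees. A {\em forest} is a finite, possibly empty, sequence of trees. We write forests as words, so $uv$ is the concatenation of $u$ and $v$. For a forest $f$, let $\ell(f)$, $t(f)$, $d(f)$ be the numbers of its leaves, trees, and trivial trees. For a finite set $P$ of forests, put
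$$
t(P)=\sum_{f\in P}t(f),\qquad d(P)=\sum_{f\in P}d(f).
$$

To {\em split} a tree $T'\wedge T''$ of a forest is to replace it by the two trees $T',T''$. A set of forests is {\em closed} if no splitting leads out of it.

Any forest can be packed into a single tree, its {\em left comb} $L$ or its {\em right comb} $R$:
\begin{equation}\label{comb}
L(\emptyset)=R(\emptyset)=\bullet,\qquad L(uT)=L(u)\wedge T,\qquad R(Tw)=T\wedge R(w).
\end{equation}
Here $T$ is a tree and $u,w$ are forests. By induction, each of $L$, $R$ is injective and adds one leaf. Only the empty forest has a trivial comb.

\section{Marked forests in the Cayley graph}
\label{mark}

The following description of positive elements is that of Belk and Brown~\cite{Be04,BB05}. We include the verification.

Consider infinite sequences of trees $(S_0,S_1,\dots)$ in which all but finitely many terms are trivial. Let $x_i$ act by replacing $S_i,S_{i+1}$ with $S_i\wedge S_{i+1}$. This respects the defining relations, so $M$ acts on the left. The map $g\mapsto g(\bullet,\bullet,\dots)$ is onto, by induction on the number of carets. It is also injective. Indeed, if $g=x_{i_1}\cdots x_{i_s}$ with $s\ge1$ and $i_1\le\dots\le i_s$, then $i_1$ is the position of the first nontrivial tree, and splitting that tree gives the sequence of $x_{i_2}\cdots x_{i_s}$. We may therefore identify these sequences with the elements of $M\subset F$, and the action becomes left multiplication.

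To a forest $f=T_1\dots T_r$ with a marked position $j$, $1\le j\le r$, assign the element
$$
[f,j]=\bigl(L(T_1\dots T_{j-1}),\,T_j,\,\dots,\,T_r,\,\bullet,\,\bullet,\,\dots\bigr)\in F.
$$

\begin{lm}\label{model}
Let $Q$ be a closed set of forests, all with the same number of leaves, and let $Y=\{[f,j]: f\in Q,\ 1\le j\le t(f)\}$. The listed elements are distinct, so $|Y|=t(Q)$. For $f=T_1\dots T_r\in Q$ and $1\le j\le r$ we have:

{\rm(a)} $[f,j]\in x_0Y$ if $j>1$;

{\rm(b)} $[f,j]\in x_iY$ if $i\ge1$ and the tree $T_{j+i-1}$ exists and is nontrivial.
\end{lm}

\prf Since $L$ is injective, $[f,j]$ determines $j$ and the sequence $T_1,\dots,T_r,\bullet,\bullet,\dots$. The number of leaves then determines $r$. For (a), formula~(\ref{comb}) gives $[f,j]=x_0[f,j-1]$. For (b), we have $[f,j]=x_i[f',j]$, where $f'\in Q$ is obtained from $f$ by splitting $T_{j+i-1}$. \eop

\section{Amenability and estimates for the density}
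\label{dens}

By F\o lner's criterion, a two-generator group is amenable exactly when its Cayley graph has density $4$. This was the original reason to look for dense subgraphs in the case of $F$. A proof that $F$ is not amenable has recently been given by OpenAI~\cite{OAI}; see also the exposition of Kim and Lodha~\cite{KL}. It shows that the density is less than $4$, but leaves its value undetermined.

The lower bound $3$ was obtained by Guba~\cite{Gu04}. Belk and Brown~\cite{Be04,BB05} raised it to $3.5$, using all marked forests with $n$ leaves whose trees have height at most $k$. Their bound was conjectured to be sharp until Guba~\cite{Gu25} proved that the density exceeds $3.5004$. He removed from the Belk--Brown sets certain triples of vertices that meet at most five edges. To count the triples and the remaining edges, he determined the asymptotics of the coefficients of several rational generating functions. Prellberg~\cite{Pr} reached $3.50074529$ with a more elaborate system of deletions. We prove Guba's theorem in the following form.

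\begin{thm}\label{main}
The Cayley graph of $F$ with respect to $\{x_0,x_1\}$ has density at least $\frac{239}{68}=3.5+\frac1{68}$. Equivalently, $\iota_*(F;\{x_0,x_1\})\le\frac{33}{68}<\frac12$.
\end{thm}

In view of Lemma~\ref{model}, we want a closed set of long forests in which fewer than a quarter of the trees are trivial. We keep one idea of Belk and Brown: for a suitable finite family of trees, the generating polynomial takes values near $1$ at a point barely above $\frac14$. This will give a random forest which has on average $15$ trees, about $4$ of them trivial, and which is empty with probability $\frac1{16}$.

The new step is to take three independent forests $u,v,w$ of this kind and to form $L(u)\,v\,R(w)$. Splitting a comb just moves a tree into $v$, so these forests form a closed set. Each comb adds a whole tree, but on average only $\frac1{16}$ of a trivial tree. The proportion of trivial trees is thus about
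$$
\frac{4+\frac2{16}}{15+2}=\frac{33}{136}<\frac14 .
$$
Concatenating many such forests makes them long and keeps this proportion. The next two sections give the details.

\section{Generating functions}
\label{gf}

We give a forest $f$ the weight $x^{\ell(f)}$, for one fixed real number $x$. This standard device is known as the Boltzmann model~\cite{DFLS}.

\begin{lm}\label{blocks}
For every $\varepsilon>0$ there is a nonempty closed set $P$ of forests, all with the same positive number of leaves, such that $d(P)<\left(\frac{33}{136}+\varepsilon\right)t(P)$.
\end{lm}

\prf Put $y=\frac14+\varepsilon$. The sum $W=\sum_Ty^{\ell(T)}$ over all trees is infinite, since otherwise it would be a real root of $W=y+W^2$, and there is none. So for some $k$ the sum over trees with at most $k$ leaves exceeds $\frac{15}{16}$. By continuity there is an $x$ with
$$
0<x<\frac14+\varepsilon,\qquad \sum_{\ell(T)\le k}x^{\ell(T)}=\frac{15}{16}.
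$$

Let $U$ be the set of all forests, including the empty one, in which every tree has at most $k$ leaves. Its total weight is $\sum_{r\ge0}(15/16)^r=16$. A forest with one chosen tree consists of a forest, that tree, and another forest. Hence
$$
\sum_{v\in U}t(v)\,x^{\ell(v)}=16\cdot\frac{15}{16}\cdot16,\qquad
\sum_{v\in U}d(v)\,x^{\ell(v)}=16\cdot x\cdot16 .
$$

A {\em block} is a forest
$$
b=L(u)\,v\,R(w),\qquad u,v,w\in U .
$$
Note that the two combs may have more than $k$ leaves.

\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(108,23)
\put(2,6){\circle*{1.2}}
\put(2,6){\line(1,1){14}}
\put(9,13){\line(1,-1){7}}
\put(16,20){\line(1,-1){14}}
\put(16,3){\makebox(0,0){$T_1$}}
\put(30,3){\makebox(0,0){$T_2$}}
\put(44,3){\makebox(0,0){$T_3$}}
\put(54,3){\makebox(0,0){$T_4$}}
\put(64,3){\makebox(0,0){$T_5$}}
\put(78,6){\line(1,1){14}}
\put(92,20){\line(1,-1){14}}
\put(92,6){\line(1,1){7}}
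\put(106,6){\circle*{1.2}}
\put(78,3){\makebox(0,0){$T_6$}}
\put(92,3){\makebox(0,0){$T_7$}}
\end{picture}

Picture 1. The block with $u=T_1T_2$, $v=T_3T_4T_5$, $w=T_6T_7$.
\end{center}

The set $P_n$ of blocks with $n$ leaves is closed. Indeed, splitting a tree of $v$ keeps $v$ in $U$. By~(\ref{comb}), splitting $L(u)$ moves the last tree of $u$ to the beginning of $v$, and splitting $R(w)$ moves the first tree of $w$ to the end of $v$.

A block $b$ determines its triple $(u,v,w)$, and $\ell(b)-2=\ell(u)+\ell(v)+\ell(w)$. It has $t(v)+2$ trees. Its trivial trees are those of $v$, one more if $u$ is empty, and one more if $w$ is empty. Summing over all triples, we get
\begin{align*}
\sum_{n\ge2}t(P_n)\,x^{n-2}&=16^2\cdot(15\cdot16)+2\cdot16^3=17\cdot16^3,\\
\sum_{n\ge2}d(P_n)\,x^{n-2}&=16^2\cdot(16^2x)+2\cdot16^2=\left(16x+\tfrac18\right)\cdot16^3 .
\end{align*}
The second sum divided by the first is $(16x+\frac18)/17<\frac{33}{136}+\varepsilon$. Therefore $d(P_n)<(\frac{33}{136}+\varepsilon)\,t(P_n)$ for at least one $n\ge2$. This $P_n$ is nonempty because the inequality is strict, and we take $P=P_n$. \eop

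\section{Proof of Theorem 1}
\label{pf1}

Let $P$ be given by Lemma~\ref{blocks}, and let $Q$ consist of all concatenations $b_1\dots b_N$ with $b_1,\dots,b_N\in P$. The set $Q$ is closed. Since all members of $P$ have the same number of leaves, so do all members of $Q$, and each concatenation determines its factors. Thus $t(Q)=N|P|^{N-1}t(P)$ and $d(Q)=N|P|^{N-1}d(P)$. Also, every forest in $Q$ has at least $N$ trees. It follows that
\begin{equation}\label{ratios}
\frac{d(Q)}{t(Q)}<\frac{33}{136}+\varepsilon,\qquad \frac{|Q|}{t(Q)}\le\frac1N .
\end{equation}

Lemma~\ref{model} gives a set $Y\subset F$ with
$$
|Y|=t(Q),\qquad |Y\cap x_0Y|\ge t(Q)-|Q|,\qquad |Y\cap x_1Y|\ge t(Q)-d(Q).
$$
By~(\ref{delta}) and~(\ref{ratios}),
$$
\delta(Y)>4-\frac2N-\frac{33}{68}-2\varepsilon .
$$
As $\varepsilon$ can be arbitrarily small and $N$ arbitrarily large, the density of the Cayley graph is at least $4-\frac{33}{68}=\frac{239}{68}$. \eop

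\section{Proof of Theorem 2}
\label{pf2}

Guba~\cite{Gu25} also showed that the density with respect to $\{x_0,x_1,x_2\}$ is greater than $5$, his bound being $5.0008$. The sets just constructed give this result and its analogue for any number of generators.

\begin{thm}\label{more}
For every $m\ge1$ we have $\iota_*(F;\{x_0,\dots,x_m\})\le\frac{33m}{68}<\frac m2$. In particular, the Cayley graph of $F$ with respect to $\{x_0,x_1,x_2\}$ has density at least $5+\frac1{34}$.
\end{thm}

\prf Take $Q$ and $Y$ as in Section~\ref{pf1}, and let $1\le i\le m$. In a forest $f\in Q$, the tree $T_{j+i-1}$ is missing for at most $i-1$ positions $j$, and trivial for at most $d(f)$ positions. Lemma~\ref{model}(b) therefore gives
$$
|Y\cap x_iY|\ge t(Q)-d(Q)-(i-1)|Q| .
$$
The estimate for $x_0$ is unchanged. By~(\ref{delta}) and~(\ref{ratios}), for the generators $x_0,\dots,x_m$ we get
$$
\delta(Y)>2(m+1)-\frac{33m}{68}-2m\varepsilon-\frac{2+m(m-1)}{N}.
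$$
It remains to let $\varepsilon\to0$ and $N\to\infty$. \eop

\end{document}
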